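# How rare is transient behaviour in complex systems?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the abundance of transient trajectories in the May–Wigner model from the peak amplification itself, instead of the initial growth rate (reactivity). For real ($\beta=1$) and complex ($\beta=2$) Gaussian interactions, the probability that a typical trajectory is stable and amplified by more than a factor $a$ decays as $e^{-\beta NJ}$. We determine $J$ for every $a\ge1$ throughout the stable phase. The abundance predicted by reactivity is too small by an exponential factor, because almost all transient trajectories begin by decaying and peak late. The rate has a second-order transition at $\mu=\sqrt2\,\sigma$. Below this point, arbitrarily large amplification occurs at the same exponential rate as the smallest one.

---

A stable equilibrium can amplify a perturbation for a while before damping it. This growth is not visible in the eigenvalues, and it matters in shear flows [1] and ecological communities [2,3]. For a large system with unknown interactions the usual null model is May's random matrix [4]. One then asks how often a perturbation, chosen without knowledge of the matrix, is amplified.

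Grela [5] addressed this question through the reactivity. He identified a stable-transient regime $\sigma<\mu<\sqrt2\,\sigma$ and computed exact abundances of reactive trajectories. He noted that reactivity overlooks trajectories which grow only later, and on numerical evidence judged the effect small. Other work treats the mean norm at a fixed time [6–8], random initial data for a given matrix [9], the probability of instability [10,11], and eigenvector overlaps, including those of outliers [12,13]. To our knowledge, the probability that a stable trajectory exceeds its initial norm at some time has not been determined.

In this paper we find its exact exponential rate. We first express the probability cost of a trajectory through the singular values of a small triangular matrix. We then prove an inequality that this matrix must satisfy whenever the norm has a peak. Finally, we construct systems which attain the resulting bound.

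## A. Amplification and reactivity

Consider the linearized dynamics $\dot y=My$ with $y(0)=y_0$ and $|y_0|=1$. The amplification and the reactivity are

$$A=\sup_{t\ge0}|y(t)|^2,\qquad R=\langle y_0|M+M^\dagger|y_0\rangle .$$

As in [5], a trajectory is *stable* if $y(t)\to0$, and *transient* if it is stable and $A>1$. For a transient trajectory, $T_*>0$ denotes the first time at which the supremum is attained.

The two indicators already disagree in the two-dimensional example of [5],

$$\dot y_1=-y_1,\qquad \dot y_2=\alpha y_1-2y_2 .$$

For $y_0=(1,0)$ we have $R=-2$ for every $\alpha$. Yet $|y(\ln2)|^2=1/4+\alpha^2/16$, so the trajectory is transient when $\alpha^2>12$. We will see that such delayed growth is the rule among transients of large random systems.

### 1. Random interactions

Let $M=X-\mu$, where $X$ is a real ($\beta=1$) or complex ($\beta=2$) matrix of size $N$ with density proportional to

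$$\exp\Big(-\frac{\beta N}{2\sigma^2}\operatorname{Tr}X^\dagger X\Big).$$

We set $\sigma=1$, which amounts to replacing $\mu$ by $\mu/\sigma$, and fix $\mu>1$. The vector $y_0$ is fixed, or random and independent of $X$, and is real when $\beta=1$. By invariance its law plays no role. For $a\ge1$ we study the abundance

$$\mathcal N(a)=\mathbb P\big(y(t)\to0\ \text{ and }\ A>a\big).$$

Two known probabilities serve for comparison. The typical abundance of [5] is

$$\mathbb P(R>0)=\tfrac12\operatorname{erfc}\big(\mu\sqrt{\beta N/2}\big)=e^{-\beta N\mu^2/2+o(N)}. \tag{1}$$

The matrix $M$ is unstable with probability $e^{-\beta NI(\mu)+o(N)}$ [10,11], where

$$I(x)=\tfrac12(x^2-1)-\ln x .$$

## B. Abundance of transient trajectories

**Theorem.** For $\beta=1,2$, $\mu>1$ and $a\ge1$,

$$\lim_{N\to\infty}-\frac1{\beta N}\ln\mathcal N(a)=J(\mu,a),$$

where, with $\kappa=\mu^2(1-1/a)$,

$$J(\mu,a)=\begin{cases}\displaystyle\frac12\max_{0<\theta<1}\Big[\mu^2+\kappa\theta+\ln\frac{\theta(1-\theta)}a\Big], & a\le\mu^2-1,\\[2mm] 2I(\mu), & a\ge\mu^2-1 .\end{cases} \tag{2}$$

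In particular, the abundance of transient trajectories has the rate

$$J(\mu,1)=\begin{cases}\mu^2-1-2\ln\mu, & 1<\mu\le\sqrt2,\\ \mu^2/2-\ln2, & \mu\ge\sqrt2 .\end{cases} \tag{3}$$

Moreover, for every fixed $T_0$, the probability of $T_*\le T_0$, given stability and $A>a$, is exponentially small in $N$.

The proof uses another form of Eq. (2). Define

$$G(\theta)=\tfrac12\big[\mu^2\theta+\ln(1-\theta)\big].$$

Its maximum is $I(\mu)$, attained at $\theta=1-\mu^{-2}$. For $a<\mu^2-1$, let $\theta_*$ be the maximizer in Eq. (2), so that

$$\frac1{1-\theta_*}-\frac1{\theta_*}=\kappa,\qquad \tfrac12\le\theta_*<1-\mu^{-2}, \tag{4}$$

and put $m_*^2=\mu^2\theta_*/a$. For $a\ge\mu^2-1$, put $\theta_*=1-\mu^{-2}$ and $m_*=1$. In both cases substitution gives

$$J=I(\mu)+G(\theta_*)-I(m_*)\le2I(\mu),\qquad am_*^2\ge\mu^2\max\big(\theta_*,\tfrac12\big). \tag{5}$$

Subsections 1–4 bound $\mathcal N(a)$ from above, and Subsection 5 bounds it from below. Throughout, $C$ denotes constants independent of $N$. By Gaussian concentration we can fix $K$ such that $\|X\|+\mu\le K$ outside an event of probability $e^{-\beta N(2I(\mu)+1)}$. We discard that event in the upper bounds.

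### 1. The matrix seen by a trajectory

We use the Hessenberg reduction of Gaussian matrices [14,15]. Reading a large-deviation rate from both matrix coefficients and spectral data follows the idea of [16].

Start from $d$ fixed orthonormal vectors $v_1,\dots,v_d$, with $d=1$ or $2$. For $j=1,\dots,n$, define $v_{j+d}$ by Gram–Schmidt:

$$Xv_j=\sum_{i<j+d}h_{ij}v_i+b_jv_{j+d},\qquad b_j>0 .$$

The vector $v_j$ is determined by $Xv_1,\dots,Xv_{j-1}$ and is orthogonal to $v_1,\dots,v_{j-1}$. Hence $Xv_j$ is a fresh Gaussian vector, and all the coefficients are independent. The $h_{ij}$ are distributed like entries of $X$, and $\beta Nb_j^2$ is chi-squared with $\beta(N-l_j)$ degrees of freedom, where $l_j=j+d-1$. Their joint density is proportional to

$$e^{-\beta N\mathcal C_n}\prod_jb_j^{-\beta l_j-1},\qquad \mathcal C_n=\tfrac12\sum_{i,j}|h_{ij}|^2+\sum_jI(b_j). \tag{6}$$

We call $\mathcal C_n$ the *cost*. For the upper bounds we take $n=\lfloor N^{1/3}\rfloor$.

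Consider $\mathbb E\exp[(1-N^{-1/2})\beta N\mathcal C_n]$. Each $h_{ij}$ contributes a factor $N^{\beta/4}$. Each $b_j$ contributes a ratio of two integrals. The normalizing integral is at least $N^{-1/2}/C$, as one sees by restricting it to $[1-N^{-1/2},1]$. The other is at most $Ce^{\beta l_j/2}$, because $-\ln b\le I(b)+1/2$ and $\sqrt N-l_j\ge1$. The expectation is therefore $e^{O(n^2\ln N)}=e^{o(N)}$, and Markov's inequality gives, for fixed $E>0$,

$$\mathbb P(\mathcal C_n\ge E)\le e^{-\beta NE+o(N)}. \tag{7}$$

For $m>0$, form the square matrix with columns

$$W=(mv_1,\dots,mv_d,\;Xv_1,\dots,Xv_n).$$

In the basis $v_1,\dots,v_{n+d}$ it is upper triangular, with diagonal $m,\dots,m,b_1,\dots,b_n$. Its singular values $s_j$ thus satisfy

$$\mathcal C(W):=\sum_jI(s_j)=\tfrac12\operatorname{Tr}(W^\dagger W-1)-\ln|\det W|=\mathcal C_n+d\,I(m). \tag{8}$$

Let $P_n$ project onto $v_1,\dots,v_n$, and put $\hat X=XP_n$. Then $\hat X^kv_i=X^kv_i$ for $i\le d$ and $k\le n/d$. Comparing Taylor series, for large $N$ and $0\le t\le N^{1/4}$,

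$$\big|(e^{tX}-e^{t\hat X})v_i\big|+\big|(Xe^{tX}-\hat Xe^{t\hat X})v_i\big|\le e^{-N^{1/3}}. \tag{9}$$

### 2. Late peaks

The peak time is not bounded in advance. We control it through the contraction of areas, as in the compound-matrix method [17].

Fix $1<\nu<\mu$, and set $\omega=(\mu-\nu)/2$ and $\tau=N^{1/10}$. Suppose that $\mathcal C_n<d\,I(\nu)$. The singular values of $\hat X$ are bounded by those of $W$ with $m=1$. Since $I(\max(s,1))$ is convex and nondecreasing, Eq. (8) shows that the $d$ largest of them sum to at most $d\nu$.

Under the flow of $\hat X-\mu$, the logarithmic derivative of a $d$-dimensional volume is the real part of the trace of $\hat X-\mu$ compressed to the current span. It is therefore at most $d(\nu-\mu)$. Together with Eq. (9), this gives

$$|e^{tM}v_1\wedge\dots\wedge e^{tM}v_d|\le2e^{-2\omega t},\qquad t\le\tau .$$

Apply this to every $d$-element subset of an orthonormal basis containing $y_0$. The Hilbert–Schmidt norm then gives $\|\Lambda^de^{tM}\|\le2Ne^{-2\omega t}\le e^{-\omega t}$ for $\tau/2\le t\le\tau$. The semigroup property extends the last bound to later times. By Eq. (7) and a union bound, outside an event of probability $e^{-\beta Nd\,I(\nu)+o(N)}$,

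$$\|\Lambda^de^{tM}\|\le e^{-\omega t}\quad\text{for all }t\ge\tau/2 . \tag{10}$$

For $d=1$ we also obtain

$$|e^{tM}y_0|\le2e^{-\omega t}\quad\text{for all }t\ge0 . \tag{11}$$

Now take a transient trajectory and assume Eq. (10) with $d=2$. The growth rate $\rho=\frac d{dt}\ln|y|$ obeys

$$|\dot\rho|\le2K\frac{|y\wedge My|}{|y|^2}\le\frac{2K^2e^{-\omega t}}{|y|^2},\qquad t\ge\tau/2 .$$

At the peak, $\rho(T_*)=0$ and $|y(T_*)|>1$. If $T_*>\tau$, integrate twice backwards from $T_*$. As long as $|y|\ge1/2$, both $|\rho(t)|$ and $\big|\ln|y(t)|-\ln|y(T_*)|\big|$ are at most $Ce^{-\omega t}$. By continuity, $|y|\ge1/2$ then persists down to $t=\tau$. Thus at $T=\min(T_*,\tau)$,

$$|\rho(T)|\le Ce^{-\omega\tau},\qquad \sup_t|y(t)|\le(1+Ce^{-\omega\tau})\,|y(T)| . \tag{12}$$

When $T_*\le\tau$, Eq. (12) holds without assuming Eq. (10).

### 3. What a peak requires

The main step is deterministic. It is written in units where the damping equals one.

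**Lemma 1.** For every $\delta>0$ there is $\varepsilon>0$ with the following property. Let $H$ be a square matrix and $z(t)=e^{t(H-1)}z_0$. For some $T\ge0$ write $z(T)=Lr$ with $L>0$ and $|r|=1$. Suppose that, for some $\theta\in[\frac12,1]$ and some integer $k\ge1$,

- (a) $\operatorname{Re}\langle r|H|r\rangle=1$ and $L^2\ge(1+\delta)\theta$;
- (b) $|z(t)|<(1+\varepsilon)L$ for $0\le t\le(k+1)T$;
- (c) $(1+\delta)^{k-1}>40kT$.

Then, with $u=Hr/|Hr|$, the following matrix inequality **fails**:

$$HH^\dagger+|z_0\rangle\langle z_0|\le1+\theta|u\rangle\langle u| . \tag{13}$$

*Proof.* Assume Eq. (13), and put $f(t)=\langle r|z(t)\rangle$ and $\bar L=(1+\varepsilon)L$. We show that $f$ has substantial weight before the peak, and that this forces growth after it.

*Before the peak.* Let $w$ be the component of $H^\dagger r$ orthogonal to $r$. Testing Eq. (13) on $r$ and using (a) gives

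$$|w|^2+|f(0)|^2\le\theta . \tag{14}$$

Define $q(t)=(1-|f|^2/\bar L^2)^{1/2}$, which is positive by (b). Condition (a) and the bound $|z|<\bar L$ imply

$$\frac d{dt}|f|^2=2\operatorname{Re}\big(\bar f\,\langle w|z\rangle\big)\le2|f||w|\bar Lq .$$

Equivalently, $-\dot q\le|w|\sqrt{1-q^2}$. Hence

$$|w|\int_0^T|f|^2dt\ \ge\ \bar L^2\int_{q(T)}^{q(0)}\sqrt{1-q^2}\,dq\ \ge\ \bar L^2\Big(\frac\pi4q(0)-q(T)\Big).$$

By Eq. (14) and (a), $|w|\le\bar Lq(0)$ and $q(0)^2\ge\delta/(1+\delta)$. Also $q(T)^2\le2\varepsilon$. Choose $\varepsilon$ so small that $q(T)/q(0)\le\pi/4-3/4$ and $(1+\varepsilon)^2\le1.2$. Since $\bar L^2\ge1/2$, we obtain

$$\int_0^T|f|^2dt\ge\tfrac34\bar L>0.53\ge1-\theta+0.03 . \tag{15}$$

*After the peak.* Let $p(t)=e^{t(H^\dagger-1)}r$ and $g(t)=\langle p(t)|r\rangle$. Then

$$H^\dagger p=p+\dot p,\qquad \langle p|z_0\rangle=f,\qquad \langle p|H|r\rangle=g+\dot g,\qquad g(t)=f(T+t)/L .$$

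Condition (a) gives $|Hr|\ge1$, so testing Eq. (13) on $p$ yields

$$\frac d{dt}|p|^2+|\dot p|^2+|f|^2\le\theta\Big(\frac d{dt}|g|^2+|\dot g|^2+|g|^2\Big).$$

We integrate this using $|g|\le|p|$, $|\dot g|\le|\dot p|$, $\theta\le1$ and $g(0)=|p(0)|=1$. The result is

$$\int_0^t|f|^2\le1-\theta+\frac\theta{L^2}\int_T^{T+t}|f|^2 . \tag{16}$$

Put $F_j=\int_T^{jT}|f|^2$. Taking $t=jT$ in Eq. (16) and using Eq. (15) gives

$$F_{j+1}\ge\frac{L^2}\theta\,(F_j+0.03),\qquad F_1=0 .$$

Therefore $F_{k+1}\ge0.03L^2(1+\delta)^{k-1}$. Condition (b) gives $F_{k+1}\le1.2L^2kT$, which contradicts (c). ∎

### 4. The cost of a peak

The failure of Eq. (13) has a price, which we now compute.

**Lemma 2.** Let $\mu>1$ and $0<\theta<1$. Let $W$ be an invertible square matrix with $W\xi=\lambda u$, where $|\xi|=|u|=1$ and $\lambda\ge\mu$. If $WW^\dagger\le\mu^2(1+\theta|u\rangle\langle u|)$ fails, then

$$\mathcal C(W)\ge I(\mu)+G(\theta)+I(\lambda/\mu).$$

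*Proof.* In orthonormal bases beginning with $\xi$ and $u$,

$$W=\begin{pmatrix}\lambda&c\\0&W'\end{pmatrix},\qquad \mathcal C(W)=I(\lambda)+\tfrac12|c|^2+\mathcal C(W').$$

With $x=\max(1,\|W'\|)$ we have $\mathcal C(W')\ge I(x)$. We also use the identity

$$I(\lambda)=I(\mu)+I(\lambda/\mu)+\tfrac12(1-\mu^{-2})(\lambda^2-\mu^2).$$

If $x\ge\mu$, the claim follows from $I(x)\ge I(\mu)\ge G(\theta)$.

Otherwise put $\gamma=1-x^2/\mu^2$, so that $0<\gamma\le1-\mu^{-2}$. For any vector $p=(p_1,p')$, Cauchy–Schwarz gives

$$|W^\dagger p|^2\le\lambda^2|p_1|^2+\big(|c||p_1|+x|p'|\big)^2\le\Big(\lambda^2+\frac{|c|^2}\gamma\Big)|p_1|^2+\mu^2|p'|^2 .$$

The assumed failure thus forces $|c|^2+\gamma(\lambda^2-\mu^2)>\theta(\mu^2-x^2)$. Consequently,

$$\mathcal C(W)-I(\mu)-I(\lambda/\mu)\ge\tfrac12\theta(\mu^2-x^2)+I(x)=G(\theta)+I\big(x\sqrt{1-\theta}\big)\ge G(\theta).\qquad∎$$

We apply both lemmas to a stable trajectory with $A>a$ which satisfies Eq. (12). Take $d=1$ and $v_1=y_0$, and define

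$$\hat y(t)=e^{t(\hat X-\mu)}y_0,\qquad r=\frac{\hat y(T)}{|\hat y(T)|},\qquad \mu'=\operatorname{Re}\langle r|\hat X|r\rangle .$$

Equations (9) and (12) give $|\mu'-\mu|\le Ce^{-\omega\tau}$.

Fix $m>m_*$. On the span of $v_1,\dots,v_{n+1}$, use Lemma 1 with

$$H=\hat X/\mu',\qquad z_0=my_0/\mu',\qquad \theta=\max(\theta_*,\tfrac12),\qquad k=\lfloor\tau\rfloor .$$

Its trajectory is $z(\mu't)=(m/\mu')e^{(\mu-\mu')t}\hat y(t)$, and its peak time is $\mu'T$. For large $N$ the three hypotheses hold:

- Condition (a) holds with a fixed $\delta>0$, because $L^2\ge(1-o(1))\,am^2/\mu^2$ and $am^2/\mu^2>\theta$ by Eq. (5).
- Condition (b) follows from Eqs. (9) and (12), because $(k+1)T\le N^{1/4}$.
- Condition (c) holds because $T\le\tau$.

The left side of Eq. (13) equals $WW^\dagger/\mu'^2$. The inequality fails for $\theta$, and hence also for $\theta_*\le\theta$. The unit vector $\xi=(0,P_nr)/|P_nr|$ satisfies $W\xi=\lambda u$ with $\lambda\ge|\hat Xr|\ge\mu'$. Lemma 2, with $\mu'$ in place of $\mu$, and Eq. (8) give

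$$\mathcal C_n+I(m)\ge I(\mu)+G(\theta_*)+I(|\hat Xr|/\mu')-o(1).$$

Since $m>m_*$ is arbitrary, Eq. (5) yields

$$\mathcal C_n\ge J+I(|\hat Xr|/\mu')-o(1), \tag{17}$$

uniformly over the trajectories considered. By Eqs. (7) and (10),

$$\mathcal N(a)\le e^{-\beta NJ+o(N)}+e^{-2\beta NI(\nu)+o(N)} .$$

Letting $\nu\uparrow\mu$ and using $J\le2I(\mu)$ proves the upper bound.

If $T_*\le T_0$, the event in Eq. (10) is not needed. In that case

$$|\hat Xr|^2-\mu'^2=\frac{|My(T_*)|^2}{|y(T_*)|^2}+o(1)\ge e^{-4KT_0}b_1^2-o(1).$$

Either $I(b_1)\ge J+1$, or $b_1$ is bounded away from zero and the extra term in Eq. (17) is bounded away from zero too. In both cases $\mathcal C_n\ge J+\eta$ for a fixed $\eta>0$. Together with the lower bound below, this proves the statement about $T_*$.

### 5. Generators of transient trajectories

It remains to attain the cost $J$. For $\alpha>0$ and $0<\gamma<1$, set $c=\sqrt{\alpha\gamma}$ and $x=\mu\sqrt{1-\gamma}$. For $0<\lambda\le\mu$, define a vector and an operator on $\ell^2$ by

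$$\begin{aligned}z_0&=\sqrt\gamma\,(ce_1+xe_2)+\sqrt{1-\gamma}\,e_3,\\ Ye_1&=\lambda e_1,\\ Ye_2&=\sqrt{1-\gamma}\,(ce_1+xe_2)-\sqrt\gamma\,e_3,\\ Ye_j&=e_{j+1}\qquad(j\ge3).\end{aligned} \tag{18}$$

The spectrum of $Y$ consists of $\lambda$, $\mu(1-\gamma)$ and the closed unit disc. Hence $\|e^{t(Y-\mu)}\|\to0$ whenever $\lambda<\mu$.

Let $W=(z_0,Ye_1,Ye_2,\dots)$ and $m=|z_0|$. Rotating the columns $z_0$ and $Ye_2$ turns them into $ce_1+xe_2$ and $e_3$. Thus $W$ is invertible, at most two of its singular values differ from one, and

$$\mathcal C(W)=I(\lambda)+\tfrac12c^2+I(x),\qquad m^2=1+\gamma(c^2+x^2-1).$$

At $\lambda=\mu$, direct integration gives

$$\langle e_1|e^{t(Y-\mu)}|z_0\rangle=\sqrt\alpha\,\big[1-(1-\gamma)e^{-\mu\gamma t}\big].$$

The normalized trajectory therefore has amplification at least $\alpha/m^2$. We choose the parameters as follows.

- For $a<\mu^2-1$, take $\alpha=\mu^2\theta_*$ and $x^2=1/(1-\theta_*)$. Then $m^2=1+\alpha\gamma$, and Eq. (4) gives $\alpha/m^2=a$. Thus $m=m_*$ and $\mathcal C(W)-I(m)=J(\mu,a)$. We use this choice at a level slightly above $a$.
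- For $a\ge\mu^2-1$, fix $\alpha>a$ and let $\gamma\to0$. Then $m\to1$ and $\mathcal C(W)-I(m)\to2I(\mu)$.

Now lower $\lambda$ slightly. For every $\eta>0$ we obtain a stable operator $Y-\mu$ and a time $t_0$ with

$$\mathcal C(W)-I(m)<J+\eta,\qquad |e^{t_0(Y-\mu)}z_0|^2>am^2 .$$

*Reduction to a finite block.* Apply the Gram–Schmidt procedure to $Y$, starting from $z_0/m$. It never stops, because $W$ is injective. The triangular matrix obtained after $n$ steps is a restriction of $W$. By the min–max principle, restriction cannot increase $\sum_jI(s_j)$. Hence $\mathcal C_n<J+\eta$ for all $n$.

Since $I(b)\ge(b-1)^2/2$, the resulting Hessenberg operator has the form $S+Z$, with $S$ the shift and $Z$ Hilbert–Schmidt. The operators $S+ZP_n$ converge to it in norm. They are block lower triangular, so their $n\times n$ corners $D$ satisfy $e^{tD}=P_ne^{t(S+ZP_n)}P_n$.

Choose $t_1$ with $\|e^{t_1(Y-\mu)}\|<1$. For a sufficiently large $n$, fixed from now on,

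$$\|e^{t_1(D-\mu)}\|<1,\qquad |e^{t_0(D-\mu)}e_1|^2>a . \tag{19}$$

*Embedding in the random matrix.* By Eq. (6), the first $n$ columns of coefficients of $X$ fall in a small compact neighbourhood of these values with probability at least $e^{-\beta N(J+2\eta)}$. We choose the neighbourhood so that Eq. (19) holds uniformly on it. In a basis extending $v_1,\dots,v_{n+1}$,

$$X=\begin{pmatrix}D&B\\ b_n|e_1\rangle\langle e_n|&X'\end{pmatrix}.$$

The blocks $B$ and $X'$ have independent Gaussian entries of variance $1/N$ and are independent of $(D,b_n)$.

The proof of Eqs. (10) and (11) applies to $X'$. With probability tending to one, $X'-\mu$ is therefore stable and $|e^{t(X'-\mu)}e_1|\le2e^{-\omega t}$. Define the memory kernel

$$\chi(t)=b_nB\,e^{t(X'-\mu)}e_1 .$$

Averaging over $B$ gives $\mathbb E_B\int_0^\infty|\chi|\,dt\le C\sqrt{n/N}$, so this integral tends to zero in probability.

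For $\operatorname{Re}\zeta\ge0$, the Schur complement of $\zeta-M$ is

$$\zeta+\mu-D-\Big(\int_0^\infty e^{-\zeta t}\chi(t)\,dt\Big)\langle e_n| .$$

By Eq. (19), the inverse of $\zeta+\mu-D$ is uniformly bounded on this half-plane. The complement is thus invertible there, and $M$ is stable, with conditional probability tending to one.

The first $n$ components of the trajectory obey

$$\dot y_{\rm top}=(D-\mu)y_{\rm top}+\int_0^t\chi(t-t')\,y_n(t')\,dt' .$$

Hence $y_{\rm top}(t_0)-e^{t_0(D-\mu)}e_1\to0$ in probability, and Eq. (19) gives $A>a$. We conclude that $\mathcal N(a)\ge\frac12e^{-\beta N(J+2\eta)}$ for large $N$. Since $\eta$ is arbitrary, the theorem is proved. ∎

### 6. Comparison with reactivity

**Reactivity misses almost all transients.** Comparing Eqs. (1) and (3),

$$\frac{\mathcal N(1)}{\mathbb P(R>0)}=e^{\beta N\Delta+o(N)},\qquad \Delta=\begin{cases}1-\mu^2/2+2\ln\mu,&\mu\le\sqrt2,\\ \ln2,&\mu\ge\sqrt2.\end{cases}$$

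The gap $\Delta$ always exceeds $1/2$. Given that a trajectory is transient, it has $R>0$ with probability at most $e^{-\beta N\Delta+o(N)}$. The trajectories overlooked by reactivity are rare in the whole ensemble, but they make up almost all of the transient ones. Near May's threshold the true rate vanishes as $2(\mu-1)^2$, while the rate in Eq. (1) stays near $1/2$.

**Typical trajectories have a transition at $\mu=\sqrt2$.** In [5] this boundary appears only for optimally chosen initial conditions. The two branches of Eq. (3) differ by $2I(\mu/\sqrt2)$, so the second derivative of the typical rate jumps at the same point.

**The size of a transient changes there.** For $a<\mu^2-1$ we have $\partial_aJ=(m_*^2-1)/(2a)>0$. Thus for $\mu>\sqrt2$, conditionally on a transient, $A\to1$ in probability. For $\mu\le\sqrt2$, in contrast, $\mathcal N(a)=\mathcal N(1)e^{-o(N)}$ for every fixed $a$.

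The systems in Eq. (18) illustrate the change. For $a=1$ and $\mu>\sqrt2$, their $2\times2$ block has eigenvalues close to $\mu$ and $2/\mu$. These meet at $\mu=\sqrt2$. Below that point the block is nearly defective, with both eigenvalues at the stability boundary, and it gives any fixed amplification at twice the cost of an instability. The one-eigenvalue mechanism was suggested to us by the joint law of an eigenvalue and its overlap in [12], although the proof does not use that law.

## C. Conclusions

We have obtained the exact exponential rate of stable transient trajectories in the May–Wigner model, for every amplification level and for both real and complex interactions. The result replaces the reactivity-based typical abundance of [5] by the abundance of transients as that paper defines them. These trajectories are exponentially more numerous than reactivity indicates, they start by decaying, and their peak time diverges with $N$.

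The theorem concerns Gaussian entries and fixed $\mu$ and $a$. It does not give the prefactor, the scale of $T_*$, or the uniqueness of the mechanism in Eq. (18). Lemma 1 holds for arbitrary matrices, so it may also be useful for correlated or structured interactions, where a counterpart of the cost formula (8) is still needed.

## References

1. L. N. Trefethen, A. E. Trefethen, S. C. Reddy and T. A. Driscoll, Science **261**, 578 (1993).
2. M. G. Neubert and H. Caswell, Ecology **78**, 653 (1997).
3. S. Tang and S. Allesina, Front. Ecol. Evol. **2**, 21 (2014).
4. R. M. May, Nature **238**, 413 (1972).
5. J. Grela, *What drives transient behaviour in complex systems?*, arXiv:1705.08758.
6. J. T. Chalker and B. Mehlig, Phys. Rev. Lett. **81**, 3367 (1998).
7. L. Erdős, T. Krüger and D. Renfrew, SIAM J. Math. Anal. **50**, 3271 (2018).
8. W. Tarnowski, I. Neri and P. Vivo, arXiv:1906.10634.
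9. P. Frame and A. Towne, arXiv:2302.11564.
10. X. Garcia, arXiv:1709.04021.
11. Y. Xu and Q. Zeng, arXiv:2512.12711.
12. Y. V. Fyodorov, Commun. Math. Phys. **363**, 579 (2018), arXiv:1710.04699.
13. G. Dubach, A. Fares and L. Thomas, arXiv:2606.16609.
14. H. F. Trotter, Adv. Math. **54**, 67 (1984); I. Dumitriu and A. Edelman, J. Math. Phys. **43**, 5830 (2002).
15. M. Krishnapur and B. Virág, arXiv:1112.2457; T. Chen, A. Greenbaum and T. Trogdon, arXiv:2303.02042.
16. F. Gamboa, J. Nagel and A. Rouault, J. Funct. Anal. **270**, 509 (2016).
17. J. S. Muldowney, Rocky Mountain J. Math. **20**, 857 (1990).
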